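\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LS}{\textsc{LocalSearch}}

\title{Multi-Criteria Max-TSP Beyond Four Fifths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give deterministic approximation algorithms for the maximum traveling salesman problem with any fixed number $k$ of objectives.

For symmetric weights (Max-STSP), we achieve a ratio of $4/5+\delta$, where $\delta>0$ is a small absolute constant. The best previous ratio for $k$ objectives was $2/3$, by a randomized algorithm. Our ratio is new even for a single objective, where the best known ratio was $4/5$.

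For asymmetric weights (Max-ATSP), we achieve $2/3-\eps$. The best previous ratio for $k$ objectives was $1/2$, again by a randomized algorithm.
\end{abstract}

\section{Multi-Criteria Traveling Salesman Problem}

\subsection{Traveling Salesman Problem}

In Max-TSP, we are given a complete graph $G=(V,E)$ on $n$ vertices with non-negative rational edge weights, and we look for a heaviest Hamiltonian cycle, or \emph{tour}. The problem is called \emph{Max-STSP} if $G$ is undirected and \emph{Max-ATSP} if $G$ is directed. No triangle inequality is assumed.

A \emph{collection of paths} is the edge set of a family of vertex-disjoint paths, which are directed if $G$ is. It can be completed to a tour without losing weight, so it suffices to find heavy collections of paths. A \emph{2-matching} is a set of undirected edges with at most two edges at each vertex. It is a \emph{cycle cover} if it has exactly two at each vertex. Cycles of length four are called \emph{squares}.

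\subsection{Multi-Criteria Optimization}

In $k$-criteria Max-TSP, every edge has a weight vector $w(e)=(w_1(e),\dots,w_k(e))$, and $w(S)=\sum_{e\in S}w(e)$. We compare vectors coordinate by coordinate, and a number in such a comparison stands for the constant vector. A set of tours is an \emph{$\alpha$ approximate Pareto curve} if, for every tour $H$, it contains a tour $H'$ with $w(H')\ge\alpha w(H)$~\cite{PY}. An \emph{$\alpha$ approximation algorithm} computes such a set in polynomial time. Throughout, $k$ and $\eps$ are constants.

\subsection{Known Results}

Bl\"aser, Manthey, and Putz~\cite{BMP} gave randomized algorithms with ratios $\frac1k-\eps$ for $k$-criteria Max-STSP and $\frac1{k+1}-\eps$ for $k$-criteria Max-ATSP. Manthey~\cite{M1} removed the dependence on $k$ and obtained $\frac23-\eps$ and $\frac12-\eps$. Gla\ss er, Reitwie\ss ner, and Witek~\cite{GRW} improved these ratios to $\frac23$ and $\frac12$, which are the best that we know of. Their algorithms are also randomized. Deterministic algorithms with ratios $\frac1{2k}-\eps$ and $\frac1{4k-2}-\eps$ are given in~\cite{M2}.

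For one criterion, the best known ratio for Max-STSP is $4/5$, due to Dudycz, Marcinkowski, Paluch, and Rybicki~\cite{DMPR}. For Max-ATSP, Kaplan et al.~\cite{KLSS} achieved $2/3$. Paluch, Elbassioni, and van Zuylen~\cite{PEZ} obtained the same ratio more simply, using \emph{half-edges}. A preprint of Paluch~\cite{P20} gives $7/10$, as a simpler version of an earlier preprint that announces $3/4$~\cite{P14}.

Recently, Bosch-Calvo, Grandoni, Kobayashi, and Noguchi~\cite{BGKN} showed that local search is an approximation scheme for maximum-weight triangle-free 2-matching. Our algorithm for Max-STSP relies on their theorem.

\subsection{New Results}

We prove that there is an absolute constant $\delta>0$ such that $k$-criteria Max-STSP has a deterministic $\frac45+\delta$ approximation algorithm for every fixed $k\ge1$ (Theorem~\ref{thm:stsp}). The constant $\delta$ is tiny, and we make no attempt to optimize it. For $k$-criteria Max-ATSP, we give a deterministic $\frac23-\eps$ approximation algorithm (Theorem~\ref{thm:atsp}). Up to $\eps$, this matches the single-criterion ratio of~\cite{KLSS,PEZ}, but it does not reach that of~\cite{P20}.

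Section~\ref{sec:idea} sketches the approach. Section~\ref{sec:tools} contains the tools for handling several objectives. The main combinatorial result is proved in Section~\ref{sec:rebuild}, and the algorithms follow in Section~\ref{sec:alg}.

\section{Idea for Multi-Criteria Max-TSP}\label{sec:idea}

The good single-criterion algorithms build several collections of paths and return the heaviest. With several objectives, each of these collections may be poor in some objective, and mixing them may create short cycles. We therefore construct a family of edge sets that contains only collections of paths and in which weight vectors can be averaged, up to a small error. It then suffices to exhibit a random member of the family whose \emph{expected} weight is large. This member may depend on the unknown tour $H$ that we want to approximate.

For Max-STSP, we start from a cycle cover $C$ without triangles that is about as heavy as $H$, and we orient its cycles. We add a matching $X$, and every vertex covered by $X$ gives up its incoming edge of $C$. Every cycle that $X$ misses gives up some edge as well. Each remaining path of $C$ then carries at most one end of an edge of $X$, so no cycle arises. (Dudycz et al.~\cite[Lemma~1]{DMPR} use the same rule to color edges.) If $X$ contains each edge of $H\setminus C$ with probability $\frac15$ and is spread evenly over the cycles, then the expected weight is at least $\frac35w(C)+\frac15w(H)$.

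Two obstacles meet at the resulting ratio of $4/5$. A square of $C$ that contains three edges of $H$ prevents us from inserting the edges of $H$ at a lower rate. A higher rate is too expensive, because each inserted edge costs two edges of $C$. To get further, we cut $C$ at a sparse random set of places. Just behind a cut, one deleted edge can safely make room for two inserted edges, and this small saving is enough.

\section{Light Instances and Local Search}\label{sec:tools}

\subsection{Removing Heavy Edges}

Weights are \emph{$\eta$-light} if they are at most $\eta$ and are multiples of $1/N$, for an integer $N\ge1/\eta$ that is polynomially bounded in $n$. As in~\cite{M1}, we reduce to light weights by guessing the heavy edges. Instances of bounded size can be solved by enumeration, so we always assume that $n$ is large.

\begin{lemma}\label{lem:light}
Let $\rho\in(0,1]$. Suppose that for every $\eps>0$, there are an $\eta>0$ and a deterministic polynomial-time algorithm as follows. Given $\eta$-light weights, it lists collections of paths such that, for every tour $H$ with $w(H)\le2$, some listed $P$ satisfies $w(P)\ge\rho w(H)-O(\eps)$. Then there is a deterministic $\rho-\eps$ approximation algorithm for every $\eps>0$.
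\end{lemma}

\begin{proof}
Fix a tour $H$. Each guess below has polynomially many possible values, and we try them all. We guess the objectives with $w_i(H)=0$ and set them to zero. We scale each other objective by a guessed power of two such that $1\le w_i(H)\le2$.

Let $\|e\|=\max_iw_i(e)$, so that $\sum_{e\in H}\|e\|\le2k$. Let $\eta_0=\min\{\eta,\eps\}$ and $\eta_{j+1}=\eps\eta_j/(8k)$. For some $j\le2k/\eps$, the values $\|e\|$ with $e\in H$ that lie in $(\eta_{j+1},\eta_j]$ sum to at most $\eps$. We guess $j$ and the set $K=\{e\in H:\|e\|>\eta_j\}$, which has at most $2k/\eta_j$ edges.

Let $w'(e)=0$ if $\|e\|>\eta_{j+1}$. Otherwise, let $w'(e)$ be $w(e)$ rounded down to multiples of $1/\lceil n/\eta_0\rceil$. Then $w'$ is $\eta$-light and $w'(H)\ge w(H)-w(K)-2\eps$. Take a listed $P$ with $w'(P)\ge\rho w'(H)-O(\eps)$. Delete the at most $4|K|$ edges of $P$ that touch $K$. This reduces $w'(P)$ by at most $4|K|\eta_{j+1}\le\eps$. Adding $K$ now gives a collection of paths of weight at least $\rho w(H)-O(\eps)$. Since $w_i(H)\ge1$ for all non-zero objectives, the ratio is $\rho-O(\eps)$, and rescaling $\eps$ finishes the proof.
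\end{proof}

\subsection{Local Search with Several Objectives}

We consider families $\F$ of subsets of a ground set of polynomial size, where $\emptyset\in\F$ and membership can be tested in polynomial time. Such a family is \emph{locally improvable} if, for every $\gamma\in(0,1)$, there is an $L$ depending only on $\gamma$ with the following property. Whenever $\varphi$ is a non-negative rational weight function and $S,T\in\F$ satisfy $\varphi(S)<(1-\gamma)\varphi(T)$, there is an $S'\in\F$ with $|S\triangle S'|\le L$ and $\varphi(S')>\varphi(S)$.

For matchings, approximation schemes that handle several objectives are known~\cite{PY,CVZ,GRSZ}. The next lemma covers all locally improvable families. It uses the standard exponential potential.

\begin{lemma}\label{lem:ls}
For every $\eps\in(0,1)$, there are an $\eta>0$ and a deterministic polynomial-time algorithm \LS\ as follows. Given a locally improvable family $\F$ with $\eta$-light weights, it lists members of $\F$ such that, for every random member $T$ of $\F$, some listed $S$ satisfies
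\[
w_i(S)\ge\min\{\E\,w_i(T),2\}-\eps\qquad\text{for all }i.
\]
\end{lemma}

\begin{proof}
Let $\gamma\in[\eps/32,\eps/16]$ be rational, with corresponding constant $L$. Choose $A$ between $4\ln(2k)/\eps$ and twice this value such that $e^{A/N}$ is a rational number of polynomial size. Let $\eta\le\eps/2$ be small enough that $AL\eta\le\gamma/3$. For every $t\in[0,2]^k$ whose entries are multiples of $1/N$, consider
\[
\Psi(S)=\sum_{i=1}^k\exp\bigl(A(t_i-w_i(S))\bigr).
\]
Starting with $S=\emptyset$, we change at most $L$ elements at a time as long as this keeps $S$ in $\F$ and decreases $\Psi$. Then we list $S$. There are only polynomially many weight vectors, and none is repeated, so this takes polynomial time.

Let $t$ be the largest of these vectors with $t\le\E\,w(T)$, and let $S$ be the set listed for $t$. Put $d_i=t_i-w_i(S)$ and $\lambda_i=e^{Ad_i}$. Consider $S'\in\F$ with $|S\triangle S'|\le L$, and let $x=w(S'\setminus S)$ and $y=w(S\setminus S')$. Since $A|y_i-x_i|\le\gamma/3$ and $e^s\le1+s+s^2$ for $|s|\le1$, we have
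\[
0\le\Psi(S')-\Psi(S)\le A\bigl((1+\tfrac\gamma3)\,\lambda\cdot y-(1-\tfrac\gamma3)\,\lambda\cdot x\bigr).
\]
Thus $\lambda\cdot x\le(1+\gamma)\,\lambda\cdot y$. In other words, no such $S'$ improves on $S$ for the weight function that equals $(1+\gamma)\,\lambda\cdot w$ on $S$ and $\lambda\cdot w$ elsewhere. As $\F$ is locally improvable, $\lambda\cdot w(S)\ge(1-2\gamma)\,\lambda\cdot w(T')$ for all $T'\in\F$. Taking expectations gives $\lambda\cdot w(S)\ge(1-2\gamma)\,\lambda\cdot t$.

Hence the distribution $\mu_i=\lambda_i/\sum_j\lambda_j$ satisfies $\sum_i\mu_id_i\le4\gamma$. Its entropy is at most $\ln k$, so
\[
\max_id_i\le\frac1A\ln\sum_j\lambda_j=\sum_i\mu_id_i+\frac1A\sum_i\mu_i\ln\frac1{\mu_i}\le4\gamma+\frac{\ln k}A\le\frac\eps2.
\]
The rounding of $t$ costs at most $1/N\le\eps/2$.
\end{proof}

We need a slight generalization of matchings. A \emph{port system} consists of \emph{ports} and \emph{gadgets}. A gadget has two \emph{sides}, which are disjoint sets of ports. A \emph{half-edge} joins a side to one of its ports. A \emph{packing} selects some gadgets and contains one half-edge at each side of each selected gadget, using no port twice. If all sides are singletons, then packings are just matchings.

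\begin{lemma}\label{lem:families}
The following families are locally improvable:
\begin{enumerate}
\item[(a)] the triangle-free 2-matchings of a simple graph;
\item[(b)] the packings of a port system;
\item[(c)] the collections of directed paths that run along the edges of a given 2-matching.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the theorem of Bosch-Calvo et al.~\cite[Theorem~2]{BGKN}. It states that if a triangle-free 2-matching $S$ weighs less than $1-\gamma$ times the optimum, then there is a trail $Q$ with at most $7/\gamma$ edges such that $S\triangle Q$ is a heavier triangle-free 2-matching.

For (b), consider the graph on the ports and sides whose edges are the half-edges in $S\triangle T$. Add an edge between the two sides of every gadget that is selected by exactly one of $S$ and $T$. This graph has maximum degree two. By picking sides at regular intervals with a random offset, we get a random set $Z$ of gadgets that contains each gadget with probability at most $\gamma/2$ and whose removal leaves components of size $O(1/\gamma)$. Let $S_Z$ and $T_Z$ be the half-edges of $S$ and $T$ in the gadgets of $Z$.

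For a component $Q$, change $S$ as follows: exchange its half-edges in $Q$ for those of $T$, and deselect every gadget of $Z$ for which $S$ uses a port of $Q$. The result is a packing. Each gadget of $Z$ is deselected for at most two components. Hence the gains of all these changes sum to at least
\[
\varphi(T\setminus T_Z)-\varphi(S\setminus S_Z)-2\varphi(S_Z).
\]
The expectation of this is at least $(1-\frac\gamma2)\varphi(T)-(1+\frac\gamma2)\varphi(S)>0$. So one of the changes is an improvement.

For (c), let $Z$ be a random set of edges of the 2-matching, chosen in the same way. For a remaining component $Q$, exchange the arcs of $S$ in $Q$ for those of $T$, and delete the arcs of $S$ along the edges of $Z$ that touch $Q$. This gives a collection of paths, and the same calculation applies.
\end{proof}

\section{Rebuilding a Cycle Cover}\label{sec:rebuild}

In this section, $G$ is undirected, $n\ge100$, and $C$ is a cycle cover without triangles. Weights play no role here.

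\subsection{Admissible Sets}

A \emph{choice} $\omega$ consists of an orientation of each cycle of $C$ and a set $\Pi\subseteq V$. We write $v^-$ and $v^+$ for the predecessor and the successor of $v$. Let $e_v=\{v^-,v\}$ and $\Pi^+=\{v^+:v\in\Pi\}$.

Every vertex has a \emph{first slot}. The vertices in $\Pi^+$ also have a \emph{second slot}. The edge $e_v$ occupies the first slot of $v$ and, if it exists, the second slot of $v^-$. An edge outside $C$ must be assigned one slot at each of its ends. A set $P\subseteq E$ is \emph{admissible} for $\omega$ if the slots can be assigned such that the following holds.
\begin{enumerate}
\item[(A1)] No slot is occupied by two edges of $P$.
\item[(A2)] $P$ contains no cycle of $C$ and no edge $e_v$ with $v\in\Pi$.
\item[(A3)] If an edge of $P\setminus C$ occupies a second slot, then its other end is not in $\Pi\cup\Pi^+$.
\end{enumerate}

\begin{lemma}\label{lem:adm}
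Every admissible set is a collection of paths. Moreover, one can construct in polynomial time a graph $\Gamma(C,\omega)$, whose edges are labeled by edges of $G$, such that the labels in any matching are distinct and the label sets of matchings are exactly the admissible sets.
\end{lemma}

\begin{proof}
At a vertex $v$, an admissible set $P$ has at most one edge in the first slot. It has at most one further edge, which is $e_{v^+}$ or occupies the second slot. So $P$ is a 2-matching.

By (A2), the components of $(V,P\cap C)$ are paths, which we call segments. In a segment, edges of $P\setminus C$ can occupy only the first slot of the first vertex and the second slot of the last vertex $u$. If $u$ has a second slot, then $u^-\in\Pi$, and the segment lies in $\{u^-,u\}$ by (A2). A cycle in $P$ would need both slots in every segment that it visits. It would therefore lie in $\Pi\cup\Pi^+$ and contain an edge outside $C$ that occupies a second slot. This contradicts (A3).

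The nodes of $\Gamma(C,\omega)$ are the slots and some extra nodes. An edge outside $C$ gets one copy for each pair of slots allowed by (A3). By (A3), any two copies share a slot. A cycle of length $\ell$ that avoids $\Pi$ gets $\ell-1$ extra nodes. Each of them is joined to the first slot of every vertex $v$ of the cycle, with label $e_v$. On the other cycles, each $e_v$ with $v\notin\Pi$ joins the first slot of $v$ to the second slot of $v^-$, or to an extra node of its own if that slot does not exist.
\end{proof}

We draw $\omega$ using independent coins. Every square of $C$ is oriented by a fair coin, and longer cycles get a fixed orientation. Every vertex joins $\Pi$ with probability $p$. Below, $[\,\cdot\,]$ denotes an indicator.

\begin{theorem}\label{thm:rebuild}
There are absolute constants $\delta>0$ and $p>0$, where $1/p$ is a power of two, such that the following holds with $a=\frac35-4\delta$ and $b=\frac15+5\delta$. Let $H$ be any tour. For every choice $\omega$, there are a random admissible set $P$ and numbers $0\le f_e(\omega)\le\Pr(e\in P\mid\omega)$ for $e\in C\cup H$ such that
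\begin{enumerate}
\item[(i)] $\E f_e\ge a\,[e\in C]+b\,[e\in H]$, and
\item[(ii)] each $f_e$ depends on $O(1)$ coins, and each coin affects $O(1)$ of the $f_e$.
\end{enumerate}
\end{theorem}

The rest of this section proves the theorem. We first fix a sufficiently small constant $\tau>0$. Then we fix $p$ sufficiently small in terms of $\tau$, and we let $\delta=\tau p/40$. The constants hidden in $O(\cdot)$ are absolute and do not depend on $\tau$ or $p$. Distances are measured in the graph $C\cup H$, which has maximum degree four.

For $e\in C$, let $y(e)=[e\notin H]$. We will insert each edge of $H\setminus C$ with probability exactly $b$. We will delete each edge $e\in C$ with probability at most its \emph{budget}
\[
B(e)=1-a-b\,[e\in H]=\tfrac15-\delta+b\,y(e).
\]

\subsection{Sampling Links}

Edges of $C\cap H$ are \emph{common}. A square of $C$ is \emph{tight} if $H$ has three edges with both ends in it. All other cycles of $C$ are \emph{loose}. An edge of $H\setminus C$ is a \emph{diagonal} if both its ends lie in the same tight square, and a \emph{link} otherwise. The \emph{sites} are the tight squares and the vertices of the loose cycles. Each link joins two sites, and each site meets at most two links. A \emph{link matching} is a set of links no two of which share a site.

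Let $c$ be a loose cycle with $\ell$ edges, $t$ of which are common. If $j$ is the number of maximal subpaths of $H$ within the vertex set of $c$ (with $j=0$ if $\ell=n$), then $\ell+j$ edges of $H$ meet $c$. Looseness means that $\ell+j\ge6$. Hence
\begin{equation}\label{eq:count}
\text{$c$ meets at least $6-t$ links and contains $2(\ell-t)\ge8-2t$ ends of links.}
\end{equation}

\begin{lemma}\label{lem:sample}
Let every link $g$ have a rate $r_g\in[0,\frac14]$. For a loose cycle $c$, let $r(c)$ be the total rate of the links that meet $c$. Let $m(c)$ be the same sum with links that have both ends in $c$ counted twice. Then there is a random link matching that contains each link $g$ with probability $r_g$ and misses each loose cycle $c$ with probability at most
\[
D(c)=\max\bigl\{0,\ 1-r(c),\ \tfrac34-\tfrac12m(c)\bigr\}.
\]
\end{lemma}

\begin{proof}
Take the graph of sites and links, and give every site capacity $\kappa=1$. For each loose cycle $c$ of length $\ell$, add a \emph{hub} of capacity $\kappa=\ell-1$ that is joined to each vertex of $c$ by a \emph{spoke}.

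Let $r(v)\le\frac12$ be the total rate of the links at $v$. If $D(c)>0$, then $m(c)+D(c)\le2\le\ell/2$. So we can write $D(c)=\sum_{v\in c}d_v$ with $d_v\ge0$ and $r(v)+d_v\le\frac12$. Give each link $g$ the value $r_g$, and give the spoke at $v$ the value $1-r(v)-d_v\ge\frac12$. The unused capacity, or \emph{slack}, is then $d_v$ at $v$. It is $m(c)+D(c)-1\ge0$ at the hub of $c$, and it is at least $\frac12$ at a tight square.

We use Edmonds' description of the $b$-matching polytope~\cite{Edm}, \cite[Chapter~31]{Sch}. It says that non-negative edge values that respect the capacities are a convex combination of integral such values if the following holds for every node set $U$ with $\kappa(U)$ odd: the slack in $U$ plus the value of the edges leaving $U$ is at least $1$.

To check this, partition the nodes into groups: each loose cycle together with its hub, and each tight square alone. A group that is split by $U$ contributes a spoke, of value at least $\frac12$. A group inside $U$ contributes slack at least $\frac12$; for a loose cycle, this slack is $2D(c)+m(c)-1$. So we may assume that $U$ meets only one group.

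If $U$ is a single site, then the sum equals $1$. If $U$ is the whole group of a loose cycle $c$, then the links leaving $U$ have value $2r(c)-m(c)$, and the sum is $2D(c)+2r(c)-1\ge1$. If at least two spokes leave $U$, then we are done as well. In the remaining case, $U$ consists of a hub and $\ell-1$ vertices, and $\kappa(U)$ is even.

Draw an integral solution from the convex combination and keep its links. At most $\ell-1$ vertices of $c$ are matched to the hub. Thus, if no chosen link meets $c$, then some vertex of $c$ is unmatched. This has probability at most $\sum_{v\in c}d_v=D(c)$.
\end{proof}

\subsection{The Random Admissible Set}

Fix $\omega$. Let $\Pi_0$ consist of the vertices of $\Pi$ that have no other vertex of $\Pi$ within distance $20$. Then $\Pr(v\in\Pi\setminus\Pi_0)=O(p^2)$ for every $v$.

A vertex $v$ of a loose cycle is \emph{critical} if $e_{v^+}$ is not common. A critical vertex $v$ has $1+y(e_v)$ links, and we fix one of them, $g_v$. A non-critical vertex $v$ of a loose cycle has $y(e_v)$ links. A loose cycle has as many non-critical vertices as common edges.

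We draw a link matching $X$ by Procedure~A with probability $1-\tau$, and by Procedure~B with probability $\tau$. Links occupy first slots unless stated otherwise.

\paragraph{Procedure A.}
A link is \emph{near} if it has an end within distance $10$ of $\Pi_0$. It is \emph{blocked} if it meets a tight square that contains a vertex of $\Pi_0$, or if it equals or shares a site with $g_v$ for a critical $v\in\Pi_0$. Blocked links get rate $0$, and the other near links get rate $\frac14$. Every remaining link $g$ gets a rate $\beta_g\in[\frac3{16},\frac14]$ that is specified below. Draw $X$ by Lemma~\ref{lem:sample}, and add $g_v$ for every critical $v\in\Pi_0$.

\paragraph{Procedure B.}
The sites and links form either disjoint paths or a single cycle of length at least $n/4$. In the first case, let $M$ consist of every second link of each path, starting with the first or the second link at random. In the second case, let $M$ be a uniformly random maximum matching. Each link is in $M$ with probability at least $\frac13$. At most one site with two links is uncovered by $M$, and any given such site is uncovered with probability at most $4/n$.

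Start with $X=M$, and do the following for every $v\in\Pi_0$, where $u=v^+$.
\begin{enumerate}
\item If $v$ lies in a tight square, remove from $X$ the link at this square, if there is one.
\item If $v$ is critical and not covered by $X$, add $g_v$, and remove the link of $X$ that shares a site with it, if there is one.
\item If $u$ is critical and $X$ covers every critical vertex among $u$ and $u^+$, move the link at $u$ to the second slot of $u$.
\end{enumerate}

\medskip
In both procedures, a vertex $v\in\Pi_0$ blocks, adds, or removes only links whose ends are within distance $4$ of $v$. So different vertices of $\Pi_0$ do not interfere, and $X$ is a link matching.

\begin{lemma}\label{lem:props}
For every choice $\omega$, the following holds.
\begin{enumerate}
\item[(a)] $X$ meets no tight square that contains a vertex of $\Pi_0$.
\item[(b)] Every critical $v\in\Pi_0$ has a link of $X$ in its first slot.
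\item[(c)] With probability one, $X$ meets every loose cycle that has no common edge.
\item[(d)] If $u$ is critical and $u^-\in\Pi_0$, then a link occupies the second slot of $u$ with probability at least $\tau/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) hold by construction.

For (c), let $c$ be such a cycle, of length $\ell$, and let $W$ consist of $\min\{\ell,5\}$ consecutive vertices of $c$. Every vertex of $W$ has two links, so $W$ contains at least eight ends of links. Also, $W$ meets at least six links: this follows from~\eqref{eq:count} if $\ell=4$, and otherwise from the fact that at most four edges of $H$ lie inside $W$. At most one $v\in\Pi_0$ is within distance $4$ of $W$.

Consider Procedure~A. If no link at $W$ is blocked, then $r(c)\ge6\cdot\frac3{16}>1$ and $m(c)\ge8\cdot\frac3{16}=\frac32$, so $D(c)=0$. Otherwise, $v$ exists and all links at $W$ are near. If $v$ is critical and $g_v$ meets $c$, then we are done. If not, then at most two links at $W$ are blocked, and each of them has only one end in $c$. Hence $r(c)\ge4\cdot\frac14$ and $m(c)\ge6\cdot\frac14$, and again $D(c)=0$.

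In Procedure~B, $M$ covers all vertices of $W$ but at most one. The changes made for $v$ uncover at most one more. So $X$ meets $W$.

For (d), let $v=u^-$. The critical vertices among $v,u,u^+$ are consecutive. Thus the first of them has at least one link, and the others have two. So $M$ covers all of them with probability at least $\frac13-\frac8n\ge\frac14$. In this case, Steps~1 and~2 do nothing for $v$, and Step~3 moves the link at $u$.
\end{proof}

\paragraph{The rates.}
Let $g\in H\setminus C$ have an end in a tight square $c$. We say that $g$ \emph{displaces} the edges $e_x$ for its ends $x\in c$. These edges depend on the orientation of $c$.

We claim that $g$ displaces a common edge of $c$ in at most one of the two orientations. Indeed, the end of a link has at most one common edge. A diagonal displaces one pair of opposite sides in one orientation and the other pair in the other. Finally, a Hamiltonian path on the four vertices that uses a diagonal does not use two adjacent sides.

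Let $s(g,c)=-1$ if $g$ displaces a common edge of $c$ in the current orientation. Let $s(g,c)=+1$ if it does so in the reverse orientation, and let $s(g,c)=0$ otherwise. For every $g\in H\setminus C$, define
\[
b_g=b+\tau\sum_c s(g,c),
\]
where $c$ ranges over the at most two tight squares that meet $g$. Then $\E\,b_g=b$.

Let $\sigma$ denote the orientations of all cycles. For a link $g$, we have
\[
\Pr(g\in X\mid\sigma)=(1-\tau)(1-O(p))\,\beta_g+O(\tau),
\]
where the $O$-terms do not depend on any of the numbers $\beta_{g'}$. We choose $\beta_g=\beta_g(\sigma)$ such that this probability equals $b_g$. Then $\beta_g=\frac15+O(\tau)$, which lies in $[\frac3{16},\frac14]$. It depends only on the orientations within bounded distance of $g$.

\paragraph{The set $P$.}
Start with $C\cup X$. Delete every edge of $C$ that shares a slot with a link of $X$, and delete $e_v$ for all $v\in\Pi$. Then make the following changes.
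\begin{itemize}
\item If $X$ misses a loose cycle, delete $e_v$ for a uniformly random non-critical vertex $v$ of this cycle. Such a vertex exists by Lemma~\ref{lem:props}(c).
\item Call a tight square \emph{idle} if it meets neither $X$ nor $\Pi_0$. Given $\sigma$, it is idle with probability $q\ge\frac35-O(\tau)\ge\frac12$. In an idle square, insert at most one diagonal, choosing $g$ with probability $b_g/q$. It occupies first slots, and we delete the two edges that it displaces. If no diagonal is inserted, make a \emph{default deletion} of one edge of the square, drawn from a distribution specified below.
\end{itemize}
The resulting set $P$ clearly satisfies (A1) and (A2). It also satisfies (A3): a link in the second slot of $u$ does not end in $u^-$, and no other vertex of $\Pi$ is close to $u$. Every $g\in H\setminus C$ belongs to $P$ with probability $\E\,b_g=b$.

\subsection{Checking the Budgets}

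\begin{lemma}\label{lem:tight}
The default deletions can be distributed such that $\Pr(e\notin P)\le B(e)$ for every edge $e$ of a tight square.
\end{lemma}

\begin{proof}
Let $e$ be an edge of a tight square $c$. Each $g\in H\setminus C$ with an end on $e$ displaces $e$ in exactly one orientation of $c$. It therefore causes the deletion of $e$ with probability $\frac12(b+\tau s)$, where $s$ is the value of $s(g,c)$ in that orientation. (A second tight square that meets $g$ contributes zero on average.) We sum over these edges $g$.
\begin{itemize}
\item If $e$ is common, then there are at most two of them, and both have $s=-1$. The sum is at most $b-\tau$.
\item If $e$ is not common and there are at most three of them, then the sum is at most $\frac32(b+\tau)$.
\item If there are four of them, then neither $e$ nor its two adjacent sides are common. So $H$ contains the opposite side and both diagonals. A diagonal that displaces $e$ also displaces the opposite side, and thus has $s=-1$. The two links end in vertices without common edges and have $s=0$. The sum is $2b-\tau$.
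\end{itemize}
Since $B(e)=b-6\delta+b\,y(e)$, the sum is at most $B(e)-\tau/2$ in every case. The vertices of $\Pi_0$ delete $e$ with probability at most $p$. So the total probability $\pi(e)$ of these two kinds of deletion is at most $B(e)-\delta/4$.

Ignore $\Pi\setminus\Pi_0$ for the moment. By Lemma~\ref{lem:props}(a), exactly one of the following happens: $c$ meets one link of $X$, $c$ contains one vertex of $\Pi_0$, or $c$ is idle. So $c$ loses exactly one edge, or two if a diagonal is inserted. If $c$ has $h$ diagonals, then the expected number of deleted edges is $1+hb$. Since $1+h$ sides of $c$ are not common, we also have
\[
\sum_{e\in c}\bigl(B(e)-\tfrac\delta4\bigr)=\tfrac45-5\delta+(1+h)b=1+hb.
\]
Thus the non-negative numbers $B(e)-\delta/4-\pi(e)$ sum to the probability of a default deletion. We distribute the default deletion in proportion to them. Finally, $\Pi\setminus\Pi_0$ deletes $e$ with probability $O(p^2)\le\delta/4$.
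\end{proof}

\begin{lemma}\label{lem:loose}
$\Pr(e\notin P)\le B(e)$ for every edge $e$ of a loose cycle.
\end{lemma}

\begin{proof}
Condition on the orientation of the cycle $c$ that contains $e$, and let $e=e_v$. As $c$ is loose, every link still belongs to $X$ with probability $b$.

First, let $v$ be critical. If $v\in\Pi_0$, then a link occupies the first slot of $v$ by Lemma~\ref{lem:props}(b). The same holds if a link occupies the second slot of $v^-$, by the condition in Step~3. So $e_v$ is deleted only if a link occupies the first slot of $v$ or $v\in\Pi\setminus\Pi_0$. Now $X$ covers $v$ with probability $b(1+y(e))$. By Lemma~\ref{lem:props}(d), the second slot of $v$ is used with probability at least $\frac\tau4\Pr(v^-\in\Pi_0)$. Therefore,
\[
\Pr(e\notin P)\le b\,(1+y(e))-\frac{\tau p}4+O(p^2)\le b\,(1+y(e))-6\delta=B(e).
\]

Second, let $v$ be non-critical, and let $t\ge1$ be the number of common edges of $c$. The edge $e_v$ is deleted because of a link at $v$ with probability $b\,y(e)$. It is deleted because of $\Pi$ or the second slot of $v^-$ with probability at most $2p$. Apart from this, it is deleted with probability $1/t$ if $X$ misses $c$. We claim that $X$ misses $c$ with probability at most $0.19\,t+O(\tau)$. This gives $\Pr(e\notin P)\le b\,y(e)+0.19+O(\tau)\le B(e)$.

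The claim is trivial for $t\ge6$. For $t\le5$, fix eight links that meet $c$, or all of them if there are fewer. Except with probability $O(\tau)$, we use Procedure~A and none of the fixed links is near. Their rates are then $\frac15+O(\tau)$ and at least $\frac3{16}$. If there are eight of them, then $D(c)=0$. Otherwise, \eqref{eq:count} yields
\[
D(c)\le\max\Bigl\{\frac{t-1}5,\ \frac t5-\frac1{20}\Bigr\}+O(\tau)\le0.19\,t+O(\tau).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rebuild}]
For $g\in H\setminus C$, let $f_g(\omega)=\Pr(g\in P\mid\omega)$. For $e\in C$, the proofs of Lemmas~\ref{lem:tight} and~\ref{lem:loose} bound $\Pr(e\notin P)$ by a sum over the possible causes of the deletion. Let $f_e(\omega)$ be one minus the same sum conditioned on $\omega$, or zero if this is negative. In this sum, we replace the probability that $X$ misses a loose cycle by the bound used above. That is, we take $0.19\,t+O(\tau)$ if $t\le5$ and none of the fixed links is near, and we take $1$ otherwise. Then $f_e(\omega)\le\Pr(e\in P\mid\omega)$, and (i) holds.

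Given $\omega$, the probabilities that a link is in $X$, that a slot is used, and that a square is idle are determined by the coins within bounded distance. Here we use that Lemma~\ref{lem:sample} preserves the rates exactly and that $M$ is independent of $\omega$. The bound for missing a loose cycle is constant if $t\ge6$. If $t\le5$, it depends on the coins within bounded distance of at most eight links that meet the cycle, and it is used for at most five edges in each orientation. This proves (ii).
\end{proof}

\section{Approximation Algorithms for Multi-Criteria Max-TSP}\label{sec:alg}

By Lemma~\ref{lem:light}, we may assume that the weights are $\eta$-light for a constant $\eta>0$ of our choice, and we only have to consider tours $H$ with $w(H)\le2$.

\subsection{Multi-Criteria Max-ATSP}

We use the half-edge relaxation of Paluch, Elbassioni, and van Zuylen~\cite{PEZ}. Every vertex $v$ has two ports, $v^{\rm in}$ and $v^{\rm out}$. Every pair $\{u,v\}$ has a gadget with sides $\{u^{\rm in},u^{\rm out}\}$ and $\{v^{\rm in},v^{\rm out}\}$. In this gadget, the half-edges at $u^{\rm out}$ and $v^{\rm in}$ weigh $\frac12w(u,v)$ each, and those at $v^{\rm out}$ and $u^{\rm in}$ weigh $\frac12w(v,u)$ each. Every tour yields a packing of the same weight.

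The pairs selected by a packing $F$ form a 2-matching. A pair that uses $u^{\rm out}$ and $v^{\rm in}$ is a \emph{whole arc} $(u,v)$. A pair that uses two in-ports or two out-ports is \emph{split}, and it weighs $\frac12(w(u,v)+w(v,u))$. The following decomposition is due to~\cite{PEZ}. We include a proof for completeness.

\begin{lemma}\label{lem:three}
For every packing $F$, there are three collections of paths along the pairs of $F$ whose total weight is at least $2w(F)$.
\end{lemma}

\begin{proof}
We treat each component separately. If it is a directed cycle of whole arcs, then it has at least three arcs, and we omit a different arc in each collection.

Otherwise, fix a forward direction along the component. Let $K_0$ consist of the whole arcs. Let $K_+$ consist of the forward whole arcs and the forward arcs of all split pairs. Define $K_-$ in the same way with backward arcs. These three sets have in- and out-degrees at most one and total weight twice that of the component. Also, $K_0$ has no cycle.

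Suppose that $K_+$ is a cycle; the case of $K_-$ is symmetric. Call a vertex forward if its out-port is used by the next pair in the forward direction, and backward otherwise. A pair is split exactly if its ends have different types. There is a split pair but no backward whole arc. So there is a backward vertex $x$, both pairs at $x$ are split, and the predecessor $x'$ of $x$ is a forward vertex. Move the arc $(x',x)$ from $K_+$ to $K_0$. No whole arc leaves $x'$ or touches $x$, so $K_0$ remains a collection of paths.

If $K_-$ is a cycle too, then all pairs are split. Hence the length of the cycle is even and at least four, and $K_0$ contains only $(x',x)$. Move an arc of $K_-$ that is disjoint from $(x',x)$ to $K_0$.
\end{proof}

\begin{algorithm}[t]
\caption{$k$-criteria Max-ATSP with light weights.}\label{alg:atsp}
\begin{algorithmic}[1]
\ForAll{packings $F$ listed by \LS\ for the port system above}
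\State run \LS\ on the collections of paths along the pairs of $F$
\State output all listed collections
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:atsp}
For every fixed $k\ge1$ and $\eps>0$, there is a deterministic $\frac23-\eps$ approximation algorithm for $k$-criteria Max-ATSP.
\end{theorem}

\begin{proof}
We analyze Algorithm~\ref{alg:atsp}. Let $H$ be a tour with $w(H)\le2$. By Lemmas~\ref{lem:ls} and~\ref{lem:families}(b), some listed packing $F$ satisfies $w(F)\ge w(H)-\eps$. A uniformly random one of the three collections of Lemma~\ref{lem:three} has expected weight at least $\frac23w(F)$. By Lemmas~\ref{lem:ls} and~\ref{lem:families}(c), the algorithm outputs some $P$ with $w(P)\ge\frac23w(H)-2\eps$. It calls \LS\ polynomially many times. The theorem now follows from Lemma~\ref{lem:light}.
\end{proof}

\subsection{Multi-Criteria Max-STSP}

A triangle-free 2-matching can be turned into a cycle cover without triangles at the cost of at most one edge. To do so, join all its paths and isolated vertices into one cycle. If they comprise one, two, or three vertices, first open one of the cycles by deleting an edge.

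We also need a small set of choices. By Theorem~\ref{thm:rebuild}(ii), any two of the functions $f_e$ together depend on a bounded number $d$ of fair random bits. There is a sample space of polynomial size, constructible in polynomial time, on which the bits are $d$-wise independent~\cite{ABI}. Let $\Omega(C)$ be the resulting list of choices. It does not depend on $H$.

\begin{lemma}\label{lem:choice}
Let $\eta$ be sufficiently small in terms of $k$ and $\eps$, and let $w$ be $\eta$-light. For every cycle cover $C$ without triangles and every tour $H$, there are a choice $\omega\in\Omega(C)$ and a random set $P$, admissible for $\omega$, with
\[
\E\,w(P)\ge(a-\eps)\,w(C)+(b-\eps)\,w(H)-\eps.
\]
\end{lemma}

\begin{proof}
Draw $\omega$ from $\Omega(C)$. Let $Y_i=\sum_{e\in C\cup H}f_e(\omega)w_i(e)$ and $s_i=w_i(C)+w_i(H)$. By Theorem~\ref{thm:rebuild}(i), we have $\E\,Y_i\ge a\,w_i(C)+b\,w_i(H)$. By~(ii), each $f_e$ is uncorrelated with all but $O(1)$ of the others. Hence
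\[
\operatorname{Var}Y_i\le O(1)\sum_{e\in C\cup H}w_i(e)^2=O(\eta s_i).
\]
By Chebyshev's inequality, $Y_i<\E\,Y_i-\eps(1+s_i)$ has probability $O(\eta/\eps^2)<1/k$. So there is an $\omega$ for which this happens for no $i$. For this $\omega$, the random set of Theorem~\ref{thm:rebuild} has $\E\,w_i(P)\ge Y_i$ for all $i$.
\end{proof}

\begin{algorithm}[t]
\caption{$k$-criteria Max-STSP with light weights.}\label{alg:stsp}
\begin{algorithmic}[1]
\ForAll{triangle-free 2-matchings $S$ listed by \LS}
\State turn $S$ into a cycle cover $C$ without triangles
\ForAll{$\omega\in\Omega(C)$}
\State run \LS\ on the matchings of $\Gamma(C,\omega)$, where an edge weighs as much as its label
\State output the admissible sets of all listed matchings
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:stsp}
There is an absolute constant $\delta>0$ such that, for every fixed $k\ge1$, there is a deterministic $\frac45+\delta$ approximation algorithm for $k$-criteria Max-STSP.
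\end{theorem}

\begin{proof}
We analyze Algorithm~\ref{alg:stsp}, with $\delta$ as in Theorem~\ref{thm:rebuild}. All sets that it outputs are collections of paths by Lemma~\ref{lem:adm}.

Let $H$ be a tour with $w(H)\le2$. Since $H$ is a triangle-free 2-matching, Lemmas~\ref{lem:ls} and~\ref{lem:families}(a) show that one of the cycle covers $C$ satisfies $w(C)\ge w(H)-\eps-\eta$. Recall that $a+b=\frac45+\delta$. By Lemma~\ref{lem:choice}, for some $\omega\in\Omega(C)$, there is a random matching of $\Gamma(C,\omega)$ with expected weight at least $(\frac45+\delta)\,w(H)-O(\eps)$. By Lemmas~\ref{lem:ls} and~\ref{lem:families}(b), the algorithm outputs some $P$ with
\[
w(P)\ge\bigl(\tfrac45+\delta\bigr)\,w(H)-O(\eps).
\]

The running time is polynomial because both loops have polynomially many iterations. Lemma~\ref{lem:light} now gives the ratio $\frac45+\delta-\eps$ for every $\eps>0$. We take $\eps=\delta/2$ and rename $\delta$.
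\end{proof}

\section{Concluding Remarks}

For Max-STSP, any fixed number of criteria can be handled deterministically with a ratio better than what was known for one criterion. The improvement over $4/5$ is very small, and the running time is a polynomial of very large degree. It would be interesting to see whether a more generous use of second slots leads to a ratio such as $5/6$.

For Max-ATSP, we were not able to reach the ratio $7/10$ of~\cite{P20}. The decomposition in Lemma~\ref{lem:three} leaves no room at a vertex where a whole arc meets a split pair, and this makes it hard to insert further arcs.

More generally, we do not know whether every $\alpha$ approximation for Max-TSP yields an $\alpha-\eps$ approximation for any fixed number of criteria.

\end{document}
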